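\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\GF}{\mathrm{GF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The diameter of a commuting graph can always be doubled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giudici and Parker that finite special $2$-groups have connected commuting graphs of unbounded diameter, by gluing copies of a graph together at one vertex.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a group $G$ has vertex set $G\setminus Z(G)$, with an edge between distinct vertices $g$ and $h$ whenever $gh=hg$. Iranmanesh and Jafarzadeh \cite{IJ} conjectured that a single constant bounds the diameter of every connected commuting graph of a finite group. This is true for groups with trivial centre: Parker \cite{P} obtained the bound $8$ in the soluble case, and Morgan and Parker \cite{MP} the bound $10$ in general. Hegarty and Zhelezov \cite{HZ} proposed random $2$-groups of class $2$ as counterexamples to the full conjecture, and Giudici and Parker \cite{GP} then disproved it with an explicit family of special $2$-groups $H_m$, $m\ge4$. (A finite $2$-group $G$ is \emph{special} if $Z(G)=[G,G]=\Phi(G)$ and this subgroup is elementary abelian.) Cutolo \cite{C} later placed these groups in a family defined by connected graphs, and proved that $\Gamma(H_m)$ has diameter exactly $m-1$. We give a new proof of the theorem of Giudici and Parker, in the following form.

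\begin{theorem}\label{main}
For every integer $k\ge2$, some finite special $2$-group has a connected commuting graph of diameter exactly $2^k$. In particular, the diameters of connected commuting graphs of finite special $2$-groups are unbounded.
\end{theorem}

The proof in \cite{GP} calculates centralizers of generators, proves connectivity by a dimension count and an induction from a graph on $15$ vertices, and bounds the diameter from below by a second induction, which follows the cancellation in sums of commutators. All of these steps are replaced here by one observation, Lemma~\ref{double}. Adjoining a $2\times2$ determinant to the commutator map turns the graph into several copies of itself and one complete graph, glued at a vertex of our choice. The result is evidently connected, and gluing at an end of a diameter doubles the diameter. The induction starts from a triangle.

The passage from bilinear maps to groups in Lemma~\ref{group} is standard. It goes back to Baer \cite{B}, underlies \cite{HZ}, and is used in the form given here in \cite{GP}. The decomposition of a plane over a finite field $K$ into its lines through the origin is also classical: it is the reason why the commuting graph of the Heisenberg group over $K$ is a disjoint union of complete graphs. Our contribution is its use to double a diameter, for which we know of no earlier source.

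\section{The construction}

Let $V$ and $W$ be finite vector spaces over $\GF(2)$, and let $\beta\colon V\times V\to W$ be an \emph{alternating map}, that is, a bilinear map with $\beta(v,v)=0$ for all $v\in V$. Such a map is symmetric. Define $\Delta(\beta)$ to be the graph on $V\setminus\{0\}$ in which distinct vertices $u$ and $v$ are adjacent when $\beta(u,v)=0$. We first recall why it is enough to study these graphs.

\begin{lemma}\label{group}
If $\Delta(\beta)$ is connected of diameter $D\ge3$, then there is a finite special $2$-group $G$ such that $\Gamma(G)$ is connected of diameter $D$.
\end{lemma}

\begin{proof}
We may assume that the values of $\beta$ span $W$. Take a basis $x_1,\dots,x_m$ of $V$, and let $f\colon V\times V\to W$ be the bilinear map with $f(x_i,x_j)=\beta(x_i,x_j)$ for $i<j$ and $f(x_i,x_j)=0$ for $i\ge j$. Then $f(u,v)-f(v,u)=\beta(u,v)$, so the multiplication
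\[
(u,a)(v,b)=(u+v,\;a+b+f(u,v))
\]
makes $V\times W$ into a group $G$ in which $[(u,a),(v,b)]=(0,\beta(u,v))$.

The subgroup $Z=\{0\}\times W$ is central and equals $[G,G]$. Both $Z$ and $G/Z$ are elementary abelian, so $Z=\Phi(G)$. If $(u,a)$ were central with $u\ne0$, then $u$ would be adjacent to all other vertices of $\Delta(\beta)$, giving $D\le2$. Hence $Z=Z(G)$, and $G$ is special. Finally, distinct vertices $(u,a)$ and $(v,b)$ of $\Gamma(G)$ are adjacent precisely when $u$ and $v$ are equal or adjacent in $\Delta(\beta)$. Their distance is therefore $1$ if $u=v$, and is the distance from $u$ to $v$ otherwise.
\end{proof}

We now come to the doubling step.

\begin{lemma}\label{double}
If $\Delta(\beta)$ is connected of diameter $D\ge1$, then there is an alternating map $\beta^*$ such that $\Delta(\beta^*)$ is connected of diameter $2D$.
\end{lemma}

\begin{proof}
Choose vertices $s$ and $t$ at distance $D$. Identify the non-zero space $V/\langle t\rangle$ with the additive group of a finite field $K$, and write $\bar v\in K$ for the image of $v\in V$. Define an alternating map $\beta^*$ on $V^*=V\oplus K$, with values in $W\oplus K$, by
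\[
\beta^*\bigl((u,a),(v,b)\bigr)=\bigl(\beta(u,v),\;\bar u\,b-\bar v\,a\bigr).
\]

Consider the linear map $\pi\colon V^*\to K^2$ given by $(v,a)\mapsto(\bar v,a)$. Its kernel is $\{0,t^*\}$, where $t^*=(t,0)$. The preimages of the lines through the origin of $K^2$ are
\[
V_\lambda=\{(v,\lambda\bar v)\mid v\in V\}\quad(\lambda\in K)
\qquad\text{and}\qquad
V_\infty=\langle t\rangle\oplus K.
\]
These subspaces cover $V^*$, and any two of them meet in $\{0,t^*\}$. The second coordinate of $\beta^*(x,y)$ is the determinant of $\pi(x)$ and $\pi(y)$, so it vanishes exactly when $x$ and $y$ lie in a common one of these subspaces. In particular, every edge of $\Delta(\beta^*)$ lies inside one of them. For $\lambda\in K$, the map $v\mapsto(v,\lambda\bar v)$ is an isomorphism from $\Delta(\beta)$ to the subgraph induced on $V_\lambda\setminus\{0\}$, and it takes $t$ to $t^*$. On $V_\infty$ the map $\beta^*$ is zero.

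Thus $\Delta(\beta^*)$ consists of $|K|$ copies of $\Delta(\beta)$ and one complete graph, glued together at the single vertex $t^*$. Every vertex is within distance $D$ of $t^*$, so the graph is connected of diameter at most $2D$. The copies of $s$ in $V_0$ and $V_1$ are each at distance $D$ from $t^*$, and every path between them passes through $t^*$. Hence the diameter is $2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph of the zero map $\GF(2)^2\times\GF(2)^2\to\{0\}$ is a triangle, which has diameter $1$. Apply Lemma~\ref{double} $k$ times, and then apply Lemma~\ref{group}.
\end{proof}

We close with a remark on the size of the examples. Each doubling adds $\dim V-1$ to both $\dim V$ and $\dim W$, and the values of the map continue to span $W$. After $k$ steps these dimensions are $2^k+1$ and $2^k-1$, so our group has order $2^{2^{k+1}}$. This is also the order of $H_{2^k+1}$, whose commuting graph has the same diameter by \cite{C}.

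\end{document}
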